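\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\set}[1]{\{#1\}}
\newcommand*{\pair}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mid}{mid}
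\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A dichotomy for open cores]{A dichotomy for open cores of definably complete expansions of ordered fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A definably complete expansion of an ordered field either defines a discrete subring, or every set definable in its open core has interior or is nowhere dense. We deduce this from a theorem on ordered groups, which also proves the conjecture that type~A expansions of $\pair{\R,<,+}$ have noiseless open core. As an application, topological and Assouad dimension agree on all sets definable in an expansion of the real field by closed sets, unless $\Z$ is definable.
\end{abstract}

\maketitle

\section{Introduction}

An expansion $\M$ of a densely ordered group $\pair{M,<,+}$ is \textbf{definably complete} if its non-empty bounded definable subsets of $M$ have suprema in $M$. The \textbf{open core} $\M^\circ$, introduced by Miller and Speissegger \cite{MS}, is the structure on $M$ with a predicate for each open definable subset of each $M^n$. A structure is \textbf{noiseless} if each of its definable sets, of any arity, has interior or is nowhere dense. This condition comes from Miller \cite{tame}.

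Our main result is the following.

\begin{thmA}
Let $\K$ be a definably complete expansion of an ordered field. Then exactly one of the following holds:
\begin{itemize}
\item[(I)] the open core of $\K$ is noiseless;
\item[(II)] $\K$ defines a discrete subring.
\end{itemize}
\end{thmA}

Call $\M$ \textbf{restrained} if $f(D)$ is nowhere dense whenever $D\subseteq M^n$ is definable and discrete and $f:M^n\to M$ is definable. Extending a theorem of Hieronymi \cite{discrete} on the real field, Fornasiero and Hieronymi \cite[Theorem A]{FH} proved that $\K$ is restrained if and only if it defines no discrete subring. The set $f(D)$ is a projection of a locally closed set, namely the graph of $f$ on $D$. Theorem~A extends their dichotomy from these sets to everything that can be defined from closed definable sets, with any number of quantifier alternations. It is the combination of their theorem with the next one, which needs no multiplication.

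\begin{thmB}
A definably complete expansion of a densely ordered group is restrained if and only if its open core is noiseless.
\end{thmB}

Both theorems are new over $\R$. An expansion of $\pair{\R,<,+}$ is \textbf{type A} if no somewhere dense definable subset of $\R$ has a definable ordering of order type $\omega$. It has been conjectured that type~A structures have noiseless open core, and in particular that an expansion of the real field by closed sets is noiseless unless it defines $\Z$. Walsberg \cite[Conjecture 1]{W} calls this the main conjecture on expansions of $\pair{\R,<,+}$; see also the introduction of \cite{AG}. Theorem~B proves it (Corollary~\ref{cor:typeA}).

The cases known before restrict either the formula or the structure. Projections of closed definable sets were treated in \cite[\S6]{FH} for restrained fields, and by Fornasiero, Hieronymi and Walsberg \cite[Theorem D]{FHW} for type~A structures. Criteria for the open core to be o-minimal or locally o-minimal are given in \cite{MS,DMS,local}. Type~A expansions of o-minimal structures by zero-dimensional closed sets are noiseless by work of Friedman and Miller \cite{FM}; see \cite[\S2]{W}. Finally, the conjecture was proved for NIP structures by Walsberg \cite{W} and for $\mathrm{NTP}_2$ structures by And\'ujar Guerrero \cite{AG}, in both cases with a stronger conclusion.

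\medskip

\noindent Over $\R$ the proof also controls connectedness and dimension. Hieronymi and Miller \cite[Theorem A]{HM} showed that, in an expansion of the real field that does not define $\Z$, topological and Assouad dimension agree on projections of closed definable sets. As an application of our method we extend this to the whole open core, and beyond it.

\begin{thmC}
Let $\cR$ be a restrained expansion of $\pair{\R,<,+}$. Then $\cR^\circ$ has a noiseless expansion $\cR^*$ such that, for every non-empty $X$ definable in $\cR^*$,
\begin{itemize}
\item[(1)] every union of path components of $X$ is definable in $\cR^*$;
\item[(2)] $X$ and its closure have the same topological dimension;
\item[(3)] if $\cR$ expands the real field, this is also the Assouad dimension of $X$.
\end{itemize}
\end{thmC}

Structures that define the components of their definable sets were studied in \cite{DMST}, and expansions of d-minimal structures by unions of components in \cite{Fujita}.

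\subsection*{Notation}
Throughout, $\M$ is a definably complete expansion of a densely ordered group, and ``definable'' means definable in $\M$ with parameters. The group is abelian and divisible \cite{ivp}. We fix a positive element of $M$ and call it $1$. Subrings contain the unit. We write $\pair{a,b}$ for ordered pairs and $\abs{x}$ for the maximum norm. A \textbf{box} is a product of non-empty bounded open intervals. We always take $m\geq1$. For $X\subseteq M^m\times M^k$ and $z\in M^m$, the fiber of $X$ over $z$ is $X_z$, and $\pi(X)$ is the projection of $X$ to the first factor.

\section{Facts about definably complete groups}

A family of sets $(X_u:u\in M_{>0})$ is \textbf{monotone} if it is increasing or decreasing under inclusion. We need three basic results of Miller.

\begin{fact}[{\cite[\S1]{ivp}}]\label{fact:dc}
\begin{itemize}
\item[(1)] A monotone definable family of non-empty closed bounded subsets of $M^n$ has non-empty intersection.
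\item[(2)] The image of a closed bounded definable set under a continuous definable map is closed and bounded.
\item[(3)] An interval has no definable clopen subsets other than $\emptyset$ and itself.
\end{itemize}
\end{fact}

\noindent By (2), $\pi(X)$ is closed whenever $X\subseteq M^m\times[-r,r]^k$ is closed and definable.

In a group there need not be a definable way to exchange small and large elements, so we index families by two parameters, as in \cite{DMS}. Let $\Lambda:=M_{>0}^2$, directed by
\[
\pair{\eps,r}\leq\pair{\eps',r'}\quad\text{iff}\quad \eps'\leq\eps\text{ and }r'\geq r.
\]
The letter $\lambda$ ranges over $\Lambda$. Applying Fact~\ref{fact:dc}(1) first to $\eps$ and then to $r$, we see that it also holds for decreasing families indexed by $\Lambda$.

\begin{defn}
A definable set is \textbf{pseudo-finite} if it is closed, bounded and discrete. Let $T\subseteq M$ be closed and definable. A \textbf{gap} of $T$ is a maximal open interval disjoint from $T$. We write $\Mid(T)$ for the set of midpoints of the bounded gaps of $T$.
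\end{defn}

\noindent Every point outside $T$ lies in a gap, and the endpoints of a gap lie in $T\cup\set{\pm\infty}$. The set $\Mid(T)$ is definable, discrete and disjoint from $T$. For fields, the next lemma belongs to the basic theory of pseudo-finite sets in \cite{local}.

\begin{lem}\label{lem:pf}
Let $F\subseteq M^n$ be pseudo-finite.
\begin{itemize}
\item[(1)] If $f:F\to M$ is definable, then $f(F)$ is pseudo-finite.
\item[(2)] If $n=1$ and $(X_s:s\in F)$ is a definable family of nowhere dense sets, then $\bigcup_{s\in F}X_s$ is nowhere dense.
\end{itemize}
\end{lem}
\begin{proof}
Every definable subset of $F$ is closed and bounded, and $f$ is continuous. By Fact~\ref{fact:dc}(2), every definable subset of $f(F)$ is closed and bounded. This gives (1). If (2) fails, there is a least $s\in F$ such that $\bigcup_{s'\leq s}X_{s'}$ is somewhere dense. But $s$ is the minimum of $F$ or has a predecessor in $F$, so this set is a union of at most two nowhere dense sets.
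\end{proof}

The following lemma replaces the use of a finite $\eps$-net.

\begin{lem}\label{lem:local}
Let $C\subseteq M^m\times[-r,r]^k$ be definable with $\pi(C)$ somewhere dense, and let $\eps>0$. Then there is $y_0\in M^k$ such that $\pi(\set{\pair{z,y}\in C:\abs{y-y_0}<\eps})$ is somewhere dense.
\end{lem}
\begin{proof}
Let $c$ be the infimum of all $u$ such that $\pi(\set{\pair{z,y}\in C:y_1\leq u})$ is somewhere dense. This projection is somewhere dense for $u=c+\eps/2$ and nowhere dense for $u=c-\eps$. Hence $\set{\pair{z,y}\in C:\abs{y_1-c}<\eps}$ has somewhere dense projection. Replace $C$ by this set and repeat with the remaining coordinates of $y$.
\end{proof}

\section{Nowhere dense sets in restrained structures}

In this section $\M$ is restrained.

\subsection{Increasing unions and generic fibers}
Versions of the results in this subsection are known for fields \cite{FS,FH} and over $\R$ \cite{MS,HW,FHW}. We prove them for arbitrary groups. The use of midpoints of gaps is taken from those papers.

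\begin{lem}\label{lem:image}
Let $T\subseteq M$ be closed, definable and nowhere dense, and let $g:M^n\to M$ be continuous and definable. Then $g(T^n)$ is nowhere dense.
\end{lem}
\begin{proof}
Let $T':=T\cup\set{\max T+1}$ if $T$ has a maximum, and $T':=T$ otherwise. Let $L$ be the set of left endpoints of bounded gaps of $T'$. For $t\in T$ and $\delta>0$, the interval $(t,t+\delta)$ meets a bounded gap of $T'$, whose left endpoint lies in $[t,t+\delta)$. Thus $T\subseteq\cl(L)$, and $g(T^n)\subseteq\cl(g(L^n))$. The set $g(L^n)$ is the image of the discrete set $\Mid(T')^n$ under a definable function, so it is nowhere dense.
\end{proof}

Let $(\mathrm B_m)$ be the statement that every increasing definable family $(X_\lambda:\lambda\in\Lambda)$ of nowhere dense subsets of $M^m$ has nowhere dense union. It includes the case of monotone families indexed by $M_{>0}$. It also follows from that case, by taking the union first over $\eps$ and then over $r$.

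\begin{lem}\label{lem:B1}
$(\mathrm B_1)$ holds.
\end{lem}
\begin{proof}
Suppose $(X_u:u>0)$ is a monotone definable family of nowhere dense sets whose union is dense in $[a,b]$, where $a<b$. We may assume that each $X_u$ is closed and $\set{a,b}\subseteq X_u\subseteq[a,b]$. Put
\[
\gamma(u):=\max_{x\in[a,b]}\dist(x,X_u)>0.
\]
This is half the length of a longest bounded gap of $X_u$. For $\delta>0$, the sets $\set{x\in[a,b]:\dist(x,X_u)\geq\delta}$ have empty intersection, so one of them is empty by Fact~\ref{fact:dc}(1). Hence the image $\Gamma$ of $\gamma$ has infimum $0$.

If $\gamma(v)>\gamma(u)$, then $X_v\subseteq X_u$. So $\Gamma\cap(\gamma(u),\infty)$ is contained in the set $\set{(x-x')/2:x,x'\in X_u}$, which is nowhere dense by Lemma~\ref{lem:image}. Therefore $\Gamma$ is nowhere dense, and $S:=\Mid(\cl(\Gamma))$ is a discrete subset of $M_{>0}$ with infimum $0$.

For $s\in S$, the set $U_s:=\set{u:\gamma(u)<s}$ is a non-empty final or initial segment of $M_{>0}$, according as the family is increasing or decreasing. Let $u(s)\in U_s$ be $1+\inf U_s$ in the first case and $\frac12\sup(U_s\cap(0,1))$ in the second. Then
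\[
D:=\set{\pair{s,d}:s\in S,\ d\in\Mid(X_{u(s)})}
\]
is definable and discrete. Every point of $[a,b]\setminus X_{u(s)}$ is within $s$ of a point of $\Mid(X_{u(s)})$. Hence the projection of $D$ to the second coordinate is dense in $[a,b]$. This is impossible, since $\M$ is restrained.
\end{proof}

\begin{lem}\label{lem:KU}
Assume $(\mathrm B_m)$.
\begin{itemize}
\item[(1)] If $P\subseteq M^m\times M^k$ is closed, definable and nowhere dense, then the set $\set{z:P_z\text{ has interior}}$ is nowhere dense.
\item[(2)] Let $F$ be the union of an increasing definable family $(F_\lambda)$ of closed subsets of $M^m$, and let $W$ be a box. If $W\setminus F$ is somewhere dense, then it has interior.
\end{itemize}
\end{lem}
\begin{proof}
(1) For $\lambda=\pair{\eps,r}$, let $C_\lambda$ be the set of $\pair{z,y}$ such that $\abs y\leq r$ and $P_z$ contains the open ball of radius $2\eps$ around $y$. The set in question is $\bigcup_\lambda\pi(C_\lambda)$. If it is somewhere dense, then so is some $\pi(C_\lambda)$. By Lemma~\ref{lem:local}, one ball of radius $\eps$ is then contained in $P_z$ for a somewhere dense set of $z$. So $P$ is somewhere dense, a contradiction.

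(2) Let $W'\subseteq W$ be a box in which $W\setminus F$ is dense. Each $F_\lambda\cap W'$ is nowhere dense, and hence so is $F\cap W'$.
\end{proof}

\begin{prop}\label{prop:baire}
$(\mathrm B_m)$ holds for every $m$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:B1}, it is enough to deduce $(\mathrm B_{m+1})$ from $(\mathrm B_m)$. Let $X$ be the union of an increasing definable family $(X_\lambda)$ of nowhere dense subsets of $M^m\times M$, which we may take to be closed. Let $W\times J$ be a box. By Lemma~\ref{lem:KU}(1) and $(\mathrm B_m)$, for all $z$ outside a nowhere dense set, every $(X_\lambda)_z$ is nowhere dense. For such $z$, the set $X_z$ is nowhere dense by $(\mathrm B_1)$. Hence the projections of the sets
\[
C_\eps:=\set{\pair{z,y}\in W\times J:(y-2\eps,y+2\eps)\subseteq J\setminus X_z}
\]
cover a dense subset of $W$. By $(\mathrm B_m)$, some $\pi(C_\eps)$ is somewhere dense. Lemma~\ref{lem:local} gives an interval $J'=[y_0-\eps,y_0+\eps]\subseteq J$ such that $\set{z\in W:X_z\cap J'=\emptyset}$ is somewhere dense. By Lemma~\ref{lem:KU}(2), applied to the closed sets $\pi(X_\lambda\cap(M^m\times J'))$, there is a box $W'\subseteq W$ with $(W'\times J')\cap X=\emptyset$. Thus $X$ is not dense in $W\times J$.
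\end{proof}

From now on we use Lemma~\ref{lem:KU} for all $m$.

\begin{defn}
For $P\subseteq M^m\times M$, $V\subseteq M^m$ and $n\geq0$, the \textbf{$n$-th fiber power of $P$ over $V$} is
\[
P^{[n]}_V:=\set{\pair{z,y}\in V\times M^n:y_1,\dots,y_n\in P_z}.
\]
In particular $P^{[0]}_V=V$. We omit $V$ when $V=M^m$.
\end{defn}

\begin{lem}\label{lem:fiberimage}
Let $P\subseteq M^m\times M$ be closed, definable and nowhere dense, and let $g:M^{m+n}\to M$ be continuous and definable. Then
\[
g[P]:=\set{\pair{z,g(z,y)}:\pair{z,y}\in P^{[n]}}
\]
is nowhere dense in $M^m\times M$.
\end{lem}
\begin{proof}
The points with $\abs{\pair{z,y}}\leq r$ contribute a closed subset $R_r$ of $g[P]$. By Lemmas~\ref{lem:KU}(1) and~\ref{lem:image}, $(R_r)_z$ is nowhere dense for a dense set of $z$. So $R_r$ has no interior. Now apply Proposition~\ref{prop:baire} to $(R_r:r>0)$.
\end{proof}

\begin{lem}\label{lem:open}
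Let $P\subseteq M^m\times M$ be closed and definable. There is a dense open definable $V\subseteq M^m$ such that, for every open interval $J$, the set $\set{z\in V:P_z\cap J\neq\emptyset}$ is open.
\end{lem}
\begin{proof}
For $\lambda=\pair{\eps,r}$ put
\begin{align*}
O_\eps&:=\set{\pair{z,y}:P_z\cap(y-3\eps,y+3\eps)=\emptyset},\\
C_\lambda&:=\set{\pair{z,y}\in P\cap\cl(O_\eps):\abs y\leq r}.
\end{align*}
Suppose $\pi(C_\lambda)$ is somewhere dense. By Lemma~\ref{lem:local}, there is $y_0$ such that the closed set $\pi(\set{\pair{z,y}\in C_\lambda:\abs{y-y_0}\leq\eps})$ contains a box $W$. Since $C_\lambda\subseteq\cl(O_\eps)$, there is $\pair{z',y'}\in O_\eps$ with $z'\in W$ and $\abs{y'-y_0}<2\eps$. But $P_{z'}$ meets $[y_0-\eps,y_0+\eps]$, contradicting the definition of $O_\eps$.

By Proposition~\ref{prop:baire}, $\bigcup_\lambda\pi(C_\lambda)$ is therefore nowhere dense. Let $V$ be the complement of its closure. If $z\in V$, $y\in P_z$ and $\eps>0$, then $\pair{z,y}\notin\cl(O_\eps)$. So $P_{z'}$ meets $(y-3\eps,y+3\eps)$ for all $z'$ close to $z$.
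\end{proof}

\subsection{Thresholds}
The fibers of a nowhere dense set may accumulate at $0$ or at $\infty$, and they move with the base point. We show that, over a dense open set, they can nevertheless be cut at levels that do not move. A \textbf{$0$-tail} is an interval $(0,u]$, and an \textbf{$\infty$-tail} is an interval $[u,\infty)$, where $u>0$.

\begin{lem}\label{lem:threshold}
Let $R\subseteq M^m\times M$ be definable and nowhere dense, and let $e\in\set{0,\infty}$. There is a dense open definable $V\subseteq M^m$ for which one of the following holds:
\begin{itemize}
\item[(a)] there is a definable $S\subseteq M_{>0}$ such that $(V\times S)\cap R=\emptyset$, $S$ meets every $e$-tail, and $S\cap[\eps,r]$ is pseudo-finite for all $\eps,r>0$;
\item[(b)] for every $z\in V$ there are a box $W$ around $z$ and an $e$-tail $J$ such that $(W\times J)\cap R=\emptyset$.
\end{itemize}
\end{lem}
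\begin{proof}
We may assume that $R$ is closed. We say ``tail'' for ``$e$-tail''.

Suppose first that every nowhere dense definable subset of $M$ misses some tail. For a tail $J$, let $Y_J:=\set{z:R_z\cap J=\emptyset}$, and let $V$ be the union of the interiors of the sets $Y_J$. Then (b) holds, and we have to show that $V$ meets each box $W$. By Lemma~\ref{lem:KU}(1), $\bigcup_JY_J$ is dense. By Proposition~\ref{prop:baire}, some $Y_J\cap W$ is somewhere dense. The complement of $Y_J$ is the increasing union of the closed sets $\pi\bigl(R\cap(M^m\times(J\cap[\eps,r]))\bigr)$. So $Y_J\cap W$ has interior by Lemma~\ref{lem:KU}(2).

Now suppose that some nowhere dense definable $T\subseteq M$ meets every tail. Write $R^s:=\set{z:\pair{z,s}\in R}$, and let
\[
H:=\cl\bigl(T\cup\set{s\in M:R^s\text{ has interior}}\bigr).
\]
By Lemma~\ref{lem:KU}(1), with the factors exchanged, $H$ is nowhere dense. Every tail contains two points of $H$, and hence a point of $D:=\Mid(H)\cap M_{>0}$. It suffices to find a definable $S\subseteq D$ that meets every tail and has pseudo-finite intersection with each $[\eps,r]$. Indeed, $R^s$ is nowhere dense for $s\in S$, so $\bigcup_{s\in S}R^s$ is then nowhere dense by Lemma~\ref{lem:pf}(2) and Proposition~\ref{prop:baire}. The complement $V$ of its closure satisfies (a).

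Let $h(d):=\dist(d,H)$ and $D_\delta:=\set{d\in D:h(d)\geq\delta}$ for $\delta>0$. Distinct points of $D_\delta$ are at least $2\delta$ apart, so bounded definable subsets of $D_\delta$ are pseudo-finite. If some $D_\delta$ meets every tail, take $S:=D_\delta$. Otherwise, let $J(d)$ be the tail with endpoint $d$, and put
\[
S:=\set{d\in D:h(d')\leq h(d)\text{ for all }d'\in D\cap J(d)}.
\]
For $d\in D$, the set $D_{h(d)}\cap J(d)$ is non-empty and bounded. By Lemma~\ref{lem:pf}(1), $h$ attains a maximum on it, and a point where it does so lies in $S\cap J(d)$. Thus $S$ meets every tail. Given $\eps,r>0$, take $d\in S$ in a tail disjoint from $[\eps,r]$. Each $s\in S\cap[\eps,r]$ satisfies $d\in J(s)$, and so $h(s)\geq h(d)$. Hence $S\cap[\eps,r]\subseteq D_{h(d)}$ is pseudo-finite.
\end{proof}

\noindent The conclusions of Lemmas~\ref{lem:open} and~\ref{lem:threshold} persist when $V$ is replaced by a smaller dense open definable set.

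\section{Sieves}

Noiselessness is not preserved by projections, so an induction on formulas needs a stronger hypothesis. Ours will say, roughly, that a set can be separated from its complement by clopen subsets of a fiber power. In order to apply Fact~\ref{fact:dc}(1), we arrange these clopen sets in one definable family.

\begin{defn}
Let $Y\subseteq M^N$ be definable. A \textbf{sieve} on $Y$ is a decreasing definable family $(E_\lambda:\lambda\in\Lambda)$ of equivalence relations on $Y$, all of whose classes are open in $Y$. A set $X\subseteq M^N$ is \textbf{sifted on $Y$} if there is a sieve on $Y$ such that, for all $a,b\in Y$,
\[
\text{if } a\mathrel{E_\lambda}b\text{ for every }\lambda,\quad\text{then}\quad a\in X\Leftrightarrow b\in X.
\]
\end{defn}

\noindent The classes of a sieve are also closed in $Y$.

\begin{lem}\label{lem:sieve}
Let $Y\subseteq M^N$ be definable.
\begin{itemize}
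\item[(1)] The sets sifted on $Y$ form a Boolean algebra.
\item[(2)] A set sifted on $Y$ is sifted on every definable subset of $Y$.
\item[(3)] If $X$ is sifted on $Y$ and $I\subseteq Y$ is a product of intervals and singletons, then $I\subseteq X$ or $I\cap X=\emptyset$.
\end{itemize}
\end{lem}
\begin{proof}
For (1), intersect two sieves index by index. For (2), restrict the sieve. For (3), two points of $I$ that differ in one coordinate are $E_\lambda$-equivalent by Fact~\ref{fact:dc}(3). So $I$ lies in a single $E_\lambda$-class for each $\lambda$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\M$ be restrained. Let $P\subseteq M^m\times M$ be closed, definable and nowhere dense, and let $A\subseteq M^{m+n}$ be closed and definable. Then $A$ is sifted on $P^{[n]}_V$ for some dense open definable $V\subseteq M^m$.
\end{prop}
\begin{proof}
We may assume $A\neq\emptyset$. The function $\rho(a):=\dist(a,A)$ is definable and continuous, and its zero set is $A$. By Lemma~\ref{lem:fiberimage}, we can apply Lemma~\ref{lem:threshold} to $R:=\rho[P]$ and $e:=0$. Let $V$ be the resulting set, and put $Y:=P^{[n]}_V$.

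In case (b), $\rho|_Y$ omits a $0$-tail near each point of $Y$. By continuity, $A\cap Y$ is clopen in $Y$. So the partition of $Y$ into $Y\cap A$ and $Y\setminus A$ gives a constant sieve.

In case (a), for $\lambda=\pair{\eps,r}$ and $a,b\in Y$, define
\[
a\mathrel{E_\lambda}b\quad\text{iff}\quad\forall s\in S\cap[\eps,r]\ \bigl(\rho(a)<s\Leftrightarrow\rho(b)<s\bigr).
\]
The closed set $S\cap[\eps,r]$ is disjoint from $\rho(Y)$, so the classes are open and $(E_\lambda)$ is a sieve. If $a\in A$ and $b\notin A$, there is $s\in S$ with $\rho(a)=0<s\leq\rho(b)$. Then $a$ and $b$ are not $E_{\pair{s,s}}$-equivalent.
\end{proof}

The next proposition is a definable substitute for a classical fact: a continuous open map between compact metric spaces sends components onto components (see \cite{Whyburn}). The sieve in its proof is obtained by one step of the usual back-and-forth construction.

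\begin{prop}\label{prop:project}
Let $Y\subseteq M^N$ and $Z\subseteq Y\times M$ be definable. Assume that $Z$ is closed in $Y\times M$, that $\pi:Z\to Y$ is an open map, and that one of the following holds:
\begin{itemize}
\item[(a)] there is a closed unbounded definable $S\subseteq M_{\geq1}$ such that $\abs t\notin S$ for all $\pair{a,t}\in Z$;
\item[(b)] every point of $Y$ has a neighborhood $U$ in $Y$ such that $\bigcup_{b\in U}Z_b$ is bounded.
\end{itemize}
If $X$ is sifted on $Z$, then $\pi(X\cap Z)$ is sifted on $Y$.
\end{prop}
\begin{proof}
Let $(E_\lambda)$ witness that $X$ is sifted on $Z$. In case (a), we refine each $E_\lambda$ by requiring also that, for equivalent points $\pair{a,t}$ and $\pair{b,t'}$, the numbers $\abs t$ and $\abs{t'}$ lie in the same gap of $S$. The result is a sieve, and the last coordinate is bounded on each of its classes. For $\lambda=\pair{\eps,r}$, call an $E_\lambda$-class \emph{admissible} if it is contained in $Y\times[-r,r]$. In case (b), call every class admissible. In both cases:
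\begin{itemize}
\item[(i)] if $\mu\geq\lambda$, each admissible $E_\lambda$-class is a union of admissible $E_\mu$-classes;
\item[(ii)] each point of $Z$ lies in an admissible $E_\lambda$-class for some $\lambda$;
\item[(iii)] for each $\lambda$ and $a\in Y$ there are $\delta_0,r_0>0$ such that $\abs t\leq r_0$ whenever $\pair{b,t}$ lies in an admissible $E_\lambda$-class and $\abs{b-a}<\delta_0$.
\end{itemize}
For $a,b\in Y$ define
\[
a\mathrel{F_\lambda}b\quad\text{iff}\quad\bigl(a\in\pi(C)\Leftrightarrow b\in\pi(C)\bigr)\text{ for every admissible $E_\lambda$-class }C.
\]
This is a definable family of equivalence relations, and it is decreasing by (i).

\medskip

\noindent We first show that the classes of $F_\lambda$ are open. Suppose that $a\in Y$ is a limit of points of $Y$ that are not $F_\lambda$-equivalent to $a$. Call $t$ a \emph{witness} for $b\in Y$ if, for some $c\in\set{a,b}$, the point $\pair{c,t}$ lies in an admissible $E_\lambda$-class whose projection does not contain both $a$ and $b$. Every $b$ not equivalent to $a$ has a witness. Take $\delta_0$ from (iii). For $\delta>0$, let $T_\delta$ be the closure of the set of witnesses for points $b$ with $\abs{b-a}<\min(\delta,\delta_0)$. These sets are non-empty, closed and bounded, and they form a monotone definable family. Let $t_0$ belong to all of them.

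Since $Z$ is closed in $Y\times M$, we have $\pair{a,t_0}\in Z$. Let $C$ be the $E_\lambda$-class of this point. Then $C$ is open in $Z$, and $\pi(C)$ is open in $Y$. Choose $\eta>0$ such that $C$ contains all points of $Z$ within $\eta$ of $\pair{a,t_0}$, and $\pi(C)$ contains all points of $Y$ within $\eta$ of $a$. As $t_0\in T_\eta$, some $b$ with $\abs{b-a}<\eta$ has a witness $t$ with $\abs{t-t_0}<\eta$. The corresponding point $\pair{c,t}$ lies in $C$. But $\pi(C)$ contains both $a$ and $b$, a contradiction. Hence $(F_\lambda)$ is a sieve.

\medskip

\noindent Now let $a\mathrel{F_\lambda}b$ for all $\lambda$, and let $\pair{a,t}\in X\cap Z$. By (i) and (ii), there is $\lambda_0$ such that the $E_\lambda$-class $C_\lambda$ of $\pair{a,t}$ is admissible for all $\lambda\geq\lambda_0$. For such $\lambda$, the fiber $(C_\lambda)_b$ is non-empty because $a\mathrel{F_\lambda}b$. It is closed because $C_\lambda$ is closed in $Y\times M$, and it is bounded by (iii). These fibers decrease with $\lambda$, so they have a common point $t'$. Then $\pair{a,t}\mathrel{E_\lambda}\pair{b,t'}$ for all $\lambda\geq\lambda_0$, and hence for all $\lambda$. Therefore $\pair{b,t'}\in X\cap Z$. By symmetry, $a\in\pi(X\cap Z)$ if and only if $b\in\pi(X\cap Z)$.
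\end{proof}

\section{Generically sifted sets and the proofs of Theorems A and B}

\begin{defn}\label{def:generic}
A definable set $X\subseteq M^N$ is \textbf{generically sifted} if for all $m\geq1$ and $n\geq0$, every continuous definable $\sigma:M^{m+n}\to M^N$, and every closed nowhere dense definable $P\subseteq M^m\times M$, there is a dense open definable $V\subseteq M^m$ such that $\sigma^{-1}(X)$ is sifted on $P^{[n]}_V$.
\end{defn}

To pass a quantifier $\exists t$, we use this property twice. First we regard $t$ as one of the $m$ base variables. This shows that it is enough to look for $t$ in the fibers of a nowhere dense set $Q$. Then we regard $t$ as one of the $n$ fiber variables, with $Q$ in place of $P$, and apply Proposition~\ref{prop:project}. Reducing definable sets to powers of a nowhere dense set is an idea of Friedman and Miller \cite{FM}. In their work the set is fixed and the underlying structure is o-minimal. Here the set varies with the base point and grows with each quantifier.

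\begin{lem}\label{lem:main}
Let $\M$ be restrained. If $X\subseteq M^N\times M$ is generically sifted, then so is $\pi(X)$.
\end{lem}
\begin{proof}
Let $m,n,\sigma,P$ be as in Definition~\ref{def:generic}, with $\sigma$ taking values in $M^N$. Put
\[
X':=\set{\pair{z,y,t}\in M^m\times M^n\times M:\pair{\sigma(z,y),t}\in X}.
\]

\noindent\emph{Step 1: bounding the quantifier.} The set
\[
\widetilde P:=\set{\pair{z,t,u}\in M^{m+1}\times M:\pair{z,u}\in P}
\]
is closed and nowhere dense. Apply the hypothesis on $X$ to $m+1$, $n$, the map $\pair{z,t,y}\mapsto\pair{\sigma(z,y),t}$, and $\widetilde P$. We obtain a dense open definable $U\subseteq M^m\times M$. If $\pair{z,y}\in P^{[n]}$ and $J\subseteq U_z$ is an interval, then $\set z\times J\times\set y\subseteq\widetilde P^{[n]}_U$. So, by Lemma~\ref{lem:sieve}(3),
\begin{equation}\label{eq:constant}
\pair{z,y,t}\in X'\Leftrightarrow\pair{z,y,t'}\in X'\qquad\text{for all }t,t'\in J.
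\end{equation}
The set
\[
B:=(M^{m+1}\setminus U)\cup P\cup(M^m\times\set0)
\]
is closed and nowhere dense, and all its fibers are non-empty. Let $Q$ be the closure of
\[
\bigl\{\pair{z,\tfrac{b+b'}2}:z\in M^m,\ b,b'\in B_z\bigr\}\cup\bigl\{\pair{z,b\pm1}:z\in M^m,\ b\in B_z\bigr\}.
\]
By Lemma~\ref{lem:fiberimage}, $Q$ is nowhere dense. Moreover $P\subseteq B\subseteq Q$, and $Q_z$ meets every gap of $B_z$, bounded or not. The gaps of $B_z$ are contained in $U_z$. Hence \eqref{eq:constant} gives, for all $\pair{z,y}\in P^{[n]}$,
\begin{equation}\label{eq:bounded}
\sigma(z,y)\in\pi(X)\quad\Leftrightarrow\quad\pair{z,y,t}\in X'\text{ for some }t\in Q_z.
\end{equation}

\noindent\emph{Step 2: projecting.} Apply the hypothesis on $X$ to $m$, $n+1$, the map $\pair{z,y,t}\mapsto\pair{\sigma(z,y),t}$, and $Q$. We obtain a dense open definable $V\subseteq M^m$ such that $X'$ is sifted on $Q^{[n+1]}_V$. Shrink $V$ so that it satisfies Lemma~\ref{lem:open} for $Q$, and Lemma~\ref{lem:threshold} for $e=\infty$ and the nowhere dense set $\set{\pair{z,\abs t}:\pair{z,t}\in Q}$. Put
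\[
Y:=P^{[n]}_V,\qquad Z:=\set{\pair{z,y,t}\in Y\times M:t\in Q_z}.
\]
Since $Z\subseteq Q^{[n+1]}_V$, the set $X'$ is sifted on $Z$. Since $Q$ is closed, $Z$ is closed in $Y\times M$. The projection $Z\to Y$ is open by Lemma~\ref{lem:open}. Alternative (a) of Lemma~\ref{lem:threshold} gives hypothesis (a) of Proposition~\ref{prop:project}, with the set $S\cap M_{\geq1}$, and alternative (b) gives hypothesis (b). So the projection of $X'\cap Z$ to $Y$ is sifted on $Y$. By \eqref{eq:bounded}, this projection is $\sigma^{-1}(\pi(X))\cap Y$.
\end{proof}

\begin{thm}\label{thm:sifted}
Let $\M$ be restrained. Then every $X\subseteq M^N$ definable in $\M^\circ$ is generically sifted, and the boundary of $X$ is nowhere dense.
\end{thm}
\begin{proof}
Continuous preimages of closed sets are closed, so closed definable sets are generically sifted by Proposition~\ref{prop:closed}. By Lemma~\ref{lem:sieve}(1) and (2), Boolean combinations of generically sifted sets are generically sifted. Each atomic formula of $\M^\circ$ defines an open or a closed set. The first assertion now follows from Lemma~\ref{lem:main} by induction on formulas.

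For the second, take $m=N$, $n=0$ and $\sigma$ the identity. Then $X$ is sifted on a dense open set $V$. By Lemma~\ref{lem:sieve}(3), each box in $V$ is contained in $X$ or disjoint from $X$. So the boundary of $X$ does not meet $V$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A set without interior is contained in its boundary. So if $\M$ is restrained, then $\M^\circ$ is noiseless by Theorem~\ref{thm:sifted}.

Conversely, let $D$ be definable and discrete, let $f$ be definable, and suppose that $f(D)$ is somewhere dense. The graph $G$ of $f|_D$ is discrete. Hence $\cl(G)\setminus G$ is closed, and $G$ is definable in $\M^\circ$. The order and the addition are definable in $\M^\circ$ too. The sets
\[
G_{\pair{\eps,r}}:=\set{g\in G:\abs g\leq r\text{ and }\abs{g-g'}\geq\eps\text{ for all }g'\in G\setminus\set g}
\]
are pseudo-finite, and they increase to $G$. By Lemma~\ref{lem:pf}(1), their projections to the last coordinate are nowhere dense, and the union of these projections is $f(D)$. Either the union over $\eps$ is somewhere dense for some $r$, or it is nowhere dense for every $r$. In both cases $\M^\circ$ defines a monotone family $(X_u:u>0)$ of nowhere dense sets whose union $X$ is dense in an open interval $J$. Consider
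\[
A:=\set{\pair{x,x'}\in J^2:x\in X_u\text{ and }x'\notin X_u\text{ for some }u}.
\]
This set is dense in $J^2$: given a box $I\times I'\subseteq J^2$, choose $u$ with $X_u\cap I\neq\emptyset$, and then choose $x'\in I'\setminus X_u$. The reflection of $A$ in the diagonal is also dense in $J^2$, and it is disjoint from $A$ by monotonicity. Thus $A$ has no interior, and $\M^\circ$ is not noiseless.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \cite[Theorem A]{FH} and the remark following it, $\K$ is restrained if and only if (II) fails. By Theorem~B, $\K$ is restrained if and only if (I) holds.
\end{proof}

\section{Definable functions in the open core}

In this section $\M$ is restrained. For functions in the open core, the discrete set in the definition of ``restrained'' can be replaced by a power of any nowhere dense definable subset of $M$, such as a Cantor set. No continuity is needed.

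\begin{cor}
Let $T\subseteq M$ be definable and nowhere dense. Let $(X_y:y\in M^n)$ be a family of nowhere dense subsets of $M^m$ definable in $\M^\circ$. Then $\bigcup_{y\in T^n}X_y$ is nowhere dense. In particular, $f(T^n)$ is nowhere dense for every $f:M^n\to M$ definable in $\M^\circ$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:sifted} with $P=M^m\times\cl(T)$. There is a dense open $V$ such that $\set{\pair{z,y}:z\in X_y}$ is sifted on $V\times T^n$. For $y\in T^n$, the set $X_y\cap V$ is open by Lemma~\ref{lem:sieve}(3), and therefore empty.
\end{proof}

\begin{cor}
Let $f:M^m\to M$ be definable in $\M^\circ$. Then $f$ is continuous on a dense open definable set. If $\M$ expands an ordered field and $p\in\N$, then $f$ is $\mathcal C^p$ on a dense open set.
\end{cor}
\begin{proof}
Let $U_\eps$ be the union of all boxes on which any two values of $f$ differ by less than $2\eps$. Let $W$ be a box. By Proposition~\ref{prop:baire}, $\set{z\in W:\abs{f(z)}\leq r}$ is somewhere dense for some $r$. By Lemma~\ref{lem:local}, so is $\set{z\in W:\abs{f(z)-y_0}<\eps}$ for some $y_0$. This set has interior by Theorem~B. Hence $U_\eps$ is dense. By Proposition~\ref{prop:baire}, $\bigcap_\eps U_\eps$ has dense interior, and $f$ is continuous there. The last assertion follows because, in a restrained field, a continuous definable function on an open set is $\mathcal C^p$ on a dense open subset \cite[\S6.3]{FH}.
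\end{proof}

\section{Expansions of the real line}

Let $\cR$ be an expansion of $\pair{\R,<,+}$. In this section ``definable'' without qualification refers to $\cR$.

\subsection{Type A structures}

\begin{cor}\label{cor:typeA}
If $\cR$ is type A, then $\cR$ is restrained and $\cR^\circ$ is noiseless. The same holds if $\cR$ expands the real field and does not define $\Z$.
\end{cor}
\begin{proof}
Let $D$ be definable and discrete, and let $f$ be definable. As in the proof of Theorem~B, the countable set $f(D)$ is the union of an increasing definable family of finite sets indexed by $\Lambda$. In a type~A structure, such a union of compact sets has interior or is nowhere dense \cite[Theorem D]{FHW}. So $\cR$ is restrained, and Theorem~B applies. The second statement follows from Theorems~A and~B, since $\Z$ is the only discrete subring of $\R$.
\end{proof}

This also proves \cite[Conjecture 2]{W}, which is shown there to be a special case: if $\cR$ defines no isomorphic copy of $\pair{\mathcal P(\N),\N,\in,+1}$, then $\cR^\circ$ is generically locally o-minimal.

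\subsection{Continuous sections}
Over $\R$ we can replace Proposition~\ref{prop:project} by a geometric statement. The functions it provides are not claimed to be definable.

\begin{lem}\label{lem:section}
Let $\cR$ be restrained, and let $Q\subseteq\R^m\times\R$ be closed, definable and nowhere dense. There is a dense open definable $V\subseteq\R^m$ with the following property. If $W\subseteq V$ is open and connected, $z_0\in W$ and $t_0\in Q_{z_0}$, then there is a continuous $g:W\to\R$ with $g(z_0)=t_0$ whose graph is contained in $Q$.
\end{lem}
\begin{proof}
Choose $V$ such that $Q_z$ is nowhere dense for all $z\in V$, Lemma~\ref{lem:open} holds for $Q$, and Lemma~\ref{lem:threshold} holds for each of
\[
R_\infty:=\set{\pair{z,\abs t}:t\in Q_z},\qquad R_0:=\set{\pair{z,t-t'}:t,t'\in Q_z},
\]
with $e=\infty$ and $e=0$ respectively. This is possible by Lemmas~\ref{lem:KU} and~\ref{lem:fiberimage}.

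If (a) holds for $R_\infty$, take $s>\abs{t_0}$ in the corresponding set $S$, and let $Q':=Q\cap(W\times(-s,s))$. Otherwise let $Q':=Q\cap(W\times\R)$. In both cases $Q'$ is clopen in $Q\cap(W\times\R)$, and its fibers are locally uniformly bounded. So $z\mapsto Q'_z$ is compact-valued and upper semicontinuous, and it is lower semicontinuous by Lemma~\ref{lem:open}. As $W$ is connected, all these fibers are non-empty, and they vary continuously in the Hausdorff metric.

If (b) holds for $R_0$, then distances between distinct points of $Q'_z$ are bounded away from $0$, locally uniformly in $z$. So the fibers are finite and of constant cardinality, and the $j$-th point of $Q'_z$ depends continuously on $z$. One of these functions is the required $g$.

Suppose that (a) holds for $R_0$, with a set $S_0$, and let $\delta\in S_0$. Cut $Q'_z$ at its bounded gaps of length greater than $\delta$, and call the finitely many resulting parts \emph{$\delta$-pieces}. No gap has length exactly $\delta$, and only finitely many are longer than $\delta/2$. So for each $z$ the lengths of the gaps stay away from $\delta$. By continuity in the Hausdorff metric, the number of $\delta$-pieces is locally constant, hence constant on $W$, and the minimum and maximum of the $j$-th piece are continuous in $z$. Fix the $j$ for which the $j$-th piece of $Q'_{z_0}$ contains $t_0$. Let $[a_\delta(z),b_\delta(z)]$ be the convex hull of the $j$-th piece of $Q'_z$.

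For $\delta'<\delta$ in $S_0$, the $i$-th $\delta'$-piece lies in a $\delta$-piece whose index is locally constant in $z$, and hence constant. Thus the intervals $[a_\delta(z),b_\delta(z)]$ are nested for every $z\in W$, since they are nested for $z_0$. Each point of their intersection is within $\delta$ of $Q'_z$ for all $\delta\in S_0$, and so belongs to $Q_z$. Since $Q_z$ has no interior, the intersection is a single point $g(z)$. Clearly $g(z_0)=t_0$. Finally, $g=\sup_\delta a_\delta=\inf_\delta b_\delta$ is both lower and upper semicontinuous.
\end{proof}

\subsection{Proof of Theorem C}
Let $\cR$ be restrained. Let $\mathcal S_N$ consist of all $X\subseteq\R^N$, definable or not, with the following property. For all $m,n,\sigma,P$ as in Definition~\ref{def:generic}, there is a dense open definable $V\subseteq\R^m$ such that every path in $P^{[n]}_V$ lies in $\sigma^{-1}(X)$ or in its complement.

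Each $\mathcal S_N$ is a Boolean algebra, and the sequence $(\mathcal S_N)$ is closed under preimages by continuous definable maps. A path stays in one class of each relation of a sieve. So by Theorem~\ref{thm:sifted}, $\mathcal S_N$ contains every subset of $\R^N$ definable in $\cR^\circ$.

Let $X\in\mathcal S_{N+1}$; we check that $\pi(X)\in\mathcal S_N$. Step~1 of the proof of Lemma~\ref{lem:main} applies to $X$, because \eqref{eq:constant} now follows from the path connectedness of $\set z\times J\times\set y$. It yields a closed nowhere dense definable $Q\supseteq P$ satisfying \eqref{eq:bounded}. Choose $V$ such that Lemma~\ref{lem:section} holds for $Q$ and every path in $Q^{[n+1]}_V$ lies in $X'$ or in its complement. Let $s\mapsto\pair{z(s),y(s)}$ be a path in $P^{[n]}_V$ that meets $\sigma^{-1}(\pi(X))$ at time $s_0$. By \eqref{eq:bounded}, there is $t_0\in Q_{z(s_0)}$ with $\pair{z(s_0),y(s_0),t_0}\in X'$. Take $g$ from Lemma~\ref{lem:section}, on the component of $V$ containing $z(s_0)$, with $g(z(s_0))=t_0$. Then $s\mapsto\pair{z(s),y(s),g(z(s))}$ is a path in $Q^{[n+1]}_V$ that meets $X'$, and so lies in $X'$. Hence the original path lies in $\sigma^{-1}(\pi(X))$.

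Thus the members of the $\mathcal S_N$ are exactly the definable sets of an expansion $\cR^*$ of $\cR^\circ$. Taking $n=0$ and $\sigma$ the identity, we see that the boundary of each of them is contained in a closed nowhere dense set definable in $\cR$. In particular $\cR^*$ is noiseless.

\medskip

\noindent To prove (1), let $X\in\mathcal S_N$, and let $V$ witness this for given $m,n,\sigma,P$. The image under $\sigma$ of a path in $P^{[n]}_V$ is disjoint from $X$ or lies in one path component of $X$. So the same $V$ works for every union of path components of $X$.

\medskip

\noindent To prove (2), write $\ind$ for topological dimension. Let $X\in\mathcal S_N$ be non-empty, and let $d$ be maximal such that some coordinate projection of $X$ to $\R^d$ has interior. As $\cR^*$ is noiseless, no coordinate projection of $\cl(X)$ to $\R^{d+1}$ has interior. For a closed set this implies that the topological dimension is at most $d$, by a theorem of N\"obeling (see \cite[\S2]{FHW}). So $\ind X\leq\ind\cl(X)\leq d$.

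It remains to show $\ind X\geq d$. We may assume that $0<d<N$ and that the projection of $X$ to the first $d$ coordinates has interior. Put $n:=N-d$. For $1\leq j\leq n$, the projection of $X$ to the coordinates $1,\dots,d,d+j$ has no interior, so it is contained in its own boundary. Hence one closed nowhere dense definable set $P\subseteq\R^d\times\R$ contains all these projections; that is, $X\subseteq P^{[n]}$. Choose a dense open $V$ such that Lemma~\ref{lem:section} holds for $P$ and every path in $P^{[n]}_V$ lies in $X$ or in its complement. There is $\pair{z,y}\in X$ with $z\in V$. On a box $W\subseteq V$ around $z$, take continuous functions $g_1,\dots,g_n$ with graphs in $P$ and $g_j(z)=y_j$. The graph of $\pair{g_1,\dots,g_n}$ is a path connected subset of $P^{[n]}_V$ that meets $X$. So it is contained in $X$. It is homeomorphic to $W$, and therefore $\ind X\geq d$.

\medskip

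\noindent To prove (3), suppose that $\cR$ expands the real field. Being noiseless, $\cR^*$ does not define $\Q$, and hence does not define $\Z$. By \cite[Theorem A]{HM}, applied to $\cR^*$, the Assouad dimension of $\cl(X)$ is $\ind\cl(X)$. A set and its closure have the same Assouad dimension, so (3) follows from (2). \qed

\subsection{Limits and an open problem}

The open core cannot be replaced by $\K$ itself in Theorem~A. The expansion of the real field by the real algebraic numbers defines a dense and codense set, but its open core is o-minimal \cite{MS}.

Nor can (I) be strengthened to the conclusion that \cite{AG} obtains for $\mathrm{NTP}_2$ structures, that all sets in the open core are Boolean combinations of closed sets. Friedman, Kurdyka, Miller and Speissegger \cite{FKMS} found a Cantor set $E$ such that $\pair{\R,+,\cdot,E}$ defines sets at every level of the projective hierarchy but does not define $\Z$. By Theorem~C, topological and Assouad dimension nevertheless agree on all its non-empty definable sets. This answers a question about such structures raised in the introduction of \cite{HM}.

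Theorem~B extends alternative (I) to groups, but we have no counterpart of (II) in that generality. Over $\R$, a structure that is not type~A defines a copy of $\pair{\mathcal P(\N),\N,\in,+1}$ by \cite{HW}.

\begin{question}
If $\M$ is not restrained, does it interpret a model of the theory of $\pair{\mathcal P(\N),\N,\in,+1}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AG} P. And\'ujar Guerrero, \emph{$\mathrm{NTP}_2$ topological structures}, arXiv:2604.24522 (2026).

\bibitem{DMST} A. Dolich, C. Miller, A. Savatovsky and A. Thamrongthanyalak, \emph{Connectedness in structures on the real numbers: o-minimality and undecidability}, arXiv:2011.14833.

\bibitem{DMS} A. Dolich, C. Miller and C. Steinhorn, \emph{Structures having o-minimal open core}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1371--1411.

\bibitem{local} A. Fornasiero, \emph{Locally o-minimal structures and structures with locally o-minimal open core}, Ann. Pure Appl. Logic \textbf{164} (2013), 211--229.

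\bibitem{FH} A. Fornasiero and P. Hieronymi, \emph{A fundamental dichotomy for definably complete expansions of ordered fields}, J. Symb. Log. \textbf{80} (2015), 1091--1115.

\bibitem{FHW} A. Fornasiero, P. Hieronymi and E. Walsberg, \emph{How to avoid a compact set}, Adv. Math. \textbf{317} (2017), 758--785.

\bibitem{FS} A. Fornasiero and T. Servi, \emph{Definably complete Baire structures}, Fund. Math. \textbf{209} (2010), 215--241.

\bibitem{FKMS} H. Friedman, K. Kurdyka, C. Miller and P. Speissegger, \emph{Expansions of the real field by open sets: definability versus interpretability}, J. Symb. Log. \textbf{75} (2010), 1311--1325.

\bibitem{FM} H. Friedman and C. Miller, \emph{Expansions of o-minimal structures by sparse sets}, Fund. Math. \textbf{167} (2001), 55--64.

\bibitem{Fujita} M. Fujita, \emph{Connected components in d-minimal structures}, arXiv:2506.21846 (2025).

\bibitem{discrete} P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2163--2168.

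\bibitem{HM} P. Hieronymi and C. Miller, \emph{Metric dimensions and tameness in expansions of the real field}, Trans. Amer. Math. Soc. \textbf{373} (2020); cited from arXiv:1510.00964.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{Interpreting the monadic second order theory of one successor in expansions of the real line}, Israel J. Math. \textbf{224} (2018), 39--55.

\bibitem{ivp} C. Miller, \emph{Expansions of dense linear orders with the intermediate value property}, J. Symb. Log. \textbf{66} (2001), 1783--1790.

\bibitem{tame} C. Miller, \emph{Tameness in expansions of the real field}, Logic Colloquium '01, Lect. Notes Log. \textbf{20} (2005), 281--316.

\bibitem{MS} C. Miller and P. Speissegger, \emph{Expansions of the real line by open sets: o-minimality and open cores}, Fund. Math. \textbf{162} (1999), 193--208.

\bibitem{W} E. Walsberg, \emph{Externally definable quotients and NIP expansions of the real ordered additive group}, Trans. Amer. Math. Soc. \textbf{375} (2022); cited from arXiv:1910.10572.

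\bibitem{Whyburn} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. \textbf{28}, 1942.

\end{thebibliography}

\end{document}
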